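\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}

\title{Embedded Willmore surfaces in $\R^3$ with finite Willmore energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete Willmore embedding of $\R^2$ in $\R^3$ with $\int H^2<+\infty$ is a plane or a helicoid. Nothing is assumed about total curvature, conformal type, area growth or properness. More generally, a complete embedded Willmore surface of finite topology with $\int H^2<+\infty$ either has finite total curvature or is minimal.
\end{abstract}

\maketitle

\section{Introduction}

For an immersion $f:\Sigma\to\R^3$ with unit normal $n$, write
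$$g=df\cdot df,\qquad A=-df\cdot dn,\qquad H=\mathrm{tr}_gA,\qquad A^\circ=A-\tfrac12Hg,$$
and denote the Gauss curvature by $K$. The immersion is called Willmore when
\begin{equation}\label{Willmore}
\Delta_gH+|A^\circ|^2H=0,
\end{equation}
that is, when it is a critical point of the energy $W(f)=\frac14\int H^2d\mu_g$. By an embedding we mean an injective immersion, which need not be proper.

Y. Li \cite[Theorem 1.1]{Li} proved that a complete Willmore embedding of $\R^2$ with $\int|A|^2<+\infty$ is a plane. He also observed that finite energy does not imply finite total curvature here, because of the helicoid. Our first result says that there is no other exception:

\begin{thm}\label{main1}
Let $f:\R^2\to\R^3$ be a complete Willmore embedding with $W(f)<+\infty$. Then $f(\R^2)$ is a plane or a helicoid.
\end{thm}

\begin{rem}
Entire Willmore graphs were shown to be planes by Chen and Lamm \cite{CL} when $A\in L^2$, by Luo and J. Sun \cite{LS1} when $H\in L^2$, and recently by Luo and L. Sun \cite{LS2} in general. Li and Yin \cite{LY} proved that a properly embedded Willmore plane is flat if $\limsup_{|x|\to\infty}|x||A|$ is small. The hypotheses of all these results exclude the helicoid.

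The case $W(f)=0$ of Theorem \ref{main1} is due to Meeks and Rosenberg \cite{MR} and Colding and Minicozzi \cite{CM2}. We use that case, and Li's theorem, in the proof.
\end{rem}

\begin{rem}
The energy hypothesis cannot be dropped, since the cylinder over the periodic free elastica is a complete embedded Willmore plane. Also, in contrast with \cite[Theorem 1.3]{Li}, limits of embeddings cannot be allowed. Indeed, the universal cover $f$ of the catenoid, with angular variable $t\in\R$, is the limit of the maps $f+\epsilon tn$, and these are injective on any given disc for small $\epsilon>0$.
\end{rem}

Theorem \ref{main1} comes from a result about a single end:

\begin{thm}\label{main2}
Let $E=S^1\times[0,+\infty)$, and let $f:E\to\R^3$ be a complete Willmore embedding with $W(f)<+\infty$. Then $\int_E|A|^2<+\infty$ or $H\equiv0$.
\end{thm}

This applies to every finite topological type:

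\begin{thm}\label{main3}
Let $\Sigma$ be a connected surface of finite topology without boundary, and let $f:\Sigma\to\R^3$ be a complete Willmore embedding with $W(f)<+\infty$. Then $f$ is proper. Moreover, either $\int_\Sigma|A|^2<+\infty$, or $f$ is minimal, has one end, and is asymptotic to a helicoid. If $\Sigma$ is an annulus, then $f(\Sigma)$ is a catenoid.
\end{thm}

We do not treat infinite topology. To prove Theorem \ref{main2} we study the function
$$\Psi=\big(|\nabla H|^2+\tfrac12H^2|A^\circ|^2\big)^{1/2}.$$
The next two lemmas are compatible only if $\Psi$ vanishes near infinity.

\begin{lem}\label{structure}
Let $f$ be as in Theorem \ref{main2}, with $\int_E|A|^2=+\infty$. Then there are constants $c,C>0$ and a continuous conformal metric $\hat g=\chi^{-2}g$ such that:
\begin{itemize}
\item[(1)] a neighborhood of infinity in $(E,\hat g)$ is bi-Lipschitz to a neighborhood of infinity in the Euclidean plane;
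\item[(2)] $\chi^2\Psi\le C$;
\item[(3)] there is a divergent curve $p(s)$, $s\ge0$, of bounded $\hat g$-speed, with $\chi^2\Psi\le Ce^{-cs}$ on the $\hat g$-ball of radius $c$ about $p(s)$.
\end{itemize}
\end{lem}

\begin{lem}\label{subharmonic}
For a Willmore immersion with $g=e^{2u}|dz|^2$, we have
$$\Delta\log(e^{2u}\Psi)\ge-\tfrac14H^2e^{2u}$$
wherever $\Psi\ne0$. Here $\Delta=4\partial_z\partial_{\bar z}$.
\end{lem}

Most of the work is in Lemma \ref{structure}. Its proof is modeled on the theory of embedded minimal discs: the lamination theorem and chord-arc bounds of Colding and Minicozzi \cite{CM1,CM2}, and Meeks' theorem on the singular curve \cite{Me}. (See \cite{T} for discs with mean curvature in $L^p$.) Since \eqref{Willmore} has no maximum principle, we prove a chord-arc bound by induction on scales, and apply minimal surface theory, in particular \cite{MPR3}, only to the limits. The decay estimate of Section 2 extends to multivalued graphs the three-circle argument with residues of Li and Yin \cite{LY}. Lemma \ref{subharmonic} comes from the Gauss equation for the B\"acklund transform in Richter's theorem, see \cite[Section 10.3]{BFLPP}.

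\section{Almost flat multivalued Willmore graphs}

In this section we prove two decay estimates. From now on $E$ is as in Theorem \ref{main2}. We identify $E$ with $f(E)$, but compactness, components and divergence of subsets of $E$ refer to the topology of $E$. We write $d$ for the intrinsic distance, $\cB_R(p)$ for intrinsic balls and $B_R(x)$ for Euclidean balls. We pass to subsequences without changing notation. Put $\delta(p)=d(p,\partial E)$ and
$$r(p)=\sup\{R\le\delta(p):|A|\le 1/R\text{ on }\cB_R(p)\}.$$
This function is $1$-Lipschitz for $d$. Interior estimates, applied alternately to \eqref{Willmore} and to the prescribed mean curvature equation, give
\begin{equation}\label{interior}
R^{j+1}|\nabla^jA|(p)\le C_j,\qquad R^{j+1}|\nabla^jH|(p)\le C_j\|H\|_{L^2(\cB_R(p))}
\end{equation}
for $R\le r(p)$.

The difference $w$ of two Willmore graphs with bounded slope and curvature solves a linear elliptic equation of order four with controlled coefficients. If the graphs are disjoint, Lemma \ref{harnack} bounds all derivatives of $w$ on an interior compact set by a multiple of the supremum of $|w|$ on any fixed disc. We call this the \emph{Harnack inequality}.

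We say that $p\in E$ is \emph{$\epsilon$-flat about} $x\in\R^3$ if, after a similarity sending $x$ to $0$ and $p$ to $(1,0,0)$, there is an orientation preserving map $\phi:[-1/\epsilon,1/\epsilon]^2\to E$ with $\phi(0,0)=p$ and
$$\phi(\sigma,t)=(e^\sigma\cos t,e^\sigma\sin t,u(\sigma,t)),\qquad |u|+|\nabla u|+|\nabla^2u|\le\epsilon e^\sigma .$$
The derivatives are taken in $(\sigma,t)$. We call $\phi$ a \emph{chart}. Since $f$ is injective, the \emph{separation} $w(\sigma,t)=u(\sigma,t+2\pi)-u(\sigma,t)$ vanishes identically or nowhere.

A \emph{ray} about $x$ is a gradient line $p(s)$ of $|\cdot-x|$ on $E$, parametrized so that $|p(s)-x|=e^s|p(0)-x|$. It is $\epsilon$-flat if all its points are. In that case choose a chart for each $s$. With $Q=[-1,1]\times[-2\pi,2\pi]$, and lengths measured after the similarity, set
$$\omega(s)=\sup_Q|w|,\qquad \kappa(s)=\sup_{\phi(Q)}|A|.$$
Then $\omega$ vanishes for all $s$ or for none.

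A Killing field $X$ satisfies $(\Delta_g+|A|^2)(X\cdot n)=-X^\top\cdot\nabla H$ and $\mathrm{div}X^\top=HX\cdot n$. Hence, by \eqref{Willmore}, the Noether current (see \cite{Be,LY})
$$\Theta_X=H\nabla(X\cdot n)-(X\cdot n)\nabla H+\tfrac12H^2X^\top$$
is divergence free. Define $\tau(s)\in\R^3$ by letting $\tau(s)\cdot e$ be the outward flux of $\Theta_X$ across $\phi(\{0\}\times[-\pi,\pi])$, where $X(y)=e\times(y-x)$. This flux is scale invariant. We have $\omega+\kappa+|\tau|\le C\epsilon$, and
\begin{equation}\label{flux}
|\tau(s)|\le C\|H\|_{L^2(\phi(Q))},\qquad |\tau(s')-\tau(s)|\le C\omega(s)\quad\text{if }|s'-s|\le1 .
\end{equation}
The first bound follows from \eqref{interior}. For the second, apply the divergence theorem between the two arcs. The rest of the boundary consists of a path, the same path reversed one turn later, and a piece of length at most $C\omega(s)$. The two paths cancel up to a local $C^3$ norm of $w$, which is at most $C\omega(s)$ by the Harnack inequality.

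The next two lemmas hold for every sufficiently small $\epsilon_0>0$. We fix one such value afterwards.

\begin{lem}\label{contraction}
For each $\eta>0$ there is $\theta>0$ such that
$$\omega(s+2)\le\tfrac12\omega(s)+\eta$$
along every $\epsilon_0$-flat ray on whose charts $\|H\|_{L^2}\le\theta$.
\end{lem}

\begin{proof}
By compactness it suffices to show $\omega(s+2)\le\frac12\omega(s)$ for minimal multivalued graphs. For these, $w$ is either zero, or a solution with a sign of a second order equation which tends to the Laplace equation as $\epsilon_0\to0$. Positive harmonic functions on the $(\sigma,t)$-plane are constant. So, if $w\ne0$, the ratio $\omega(s+2)/\omega(s)$ tends to $e^{-2}$ uniformly as $\epsilon_0\to0$.
\end{proof}

\begin{lem}\label{decay}
There are universal constants $c,C>0$ with the following property. Let $p(s)$, $0\le s\le T$, be an $\epsilon$-flat ray with $\epsilon\le\epsilon_0$, and put $m(s)=e^{-cs}+e^{-c(T-s)}$. Then
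$$\omega(s)+|\tau(s)-\tau(T/2)|\le C\epsilon m(s),\qquad \kappa(s)\le C\epsilon m(s)+C|\tau(T/2)| .$$
\end{lem}

\begin{proof}
We claim that for $\epsilon_0$ small, $L$ large and $I=[s-L,s+L]\subset[0,T]$,
\begin{align}
\omega(s)&\le\tfrac12\sup_I\omega,\label{three1}\\
\kappa(s)&\le\tfrac12\sup_I\kappa+L\sup_I(\omega+|\tau|).\label{three2}
\end{align}
Suppose that one of these fails at points $s_k$ of $\epsilon_k$-flat rays, with $\epsilon_k\to0$ and $L_k\to+\infty$. We work in the chart at $s_k$, where $u_k\to0$ smoothly on compact sets. The ray converges to $\{t=0\}$, and the chart at $s_k+\sigma$ converges to the translate by $\sigma$ of the limit chart.

If \eqref{three1} fails, the Harnack inequality shows that $|w_k|/\omega(s_k)$ converges to a biharmonic function $w\ge0$, $w\not\equiv0$, on the universal cover of the punctured plane. The function $v=e^{-\sigma}w$ is bounded on $\{|t|\le2\pi\}$ and solves
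$$Pv=0,\qquad P=(\partial_\sigma^2+\partial_t^2+1)^2-4\partial_\sigma^2 .$$
By Lemma \ref{harnack}, $v$ and its derivatives are $O(e^{C|t|})$. For $\eta=e^{-\theta t^2}/\cosh(\theta\sigma)$ and $y=2\theta t$ we compute
$$P\eta=\big[(1+y^2)^2+O(\theta)(1+y^2)\big]\eta,$$
which is positive for small $\theta>0$. This contradicts $\int vP\eta=\int\eta Pv=0$.

If \eqref{three2} fails, let $l_k$ be the affine function of the horizontal coordinates that is tangent to $u_k$ at the base point, and put $v_k=(u_k-l_k)/\kappa(s_k)$. The Cartesian Hessian of $v_k$ is at most $Ce^{-\sigma}$ on compact subsets of $\{|t|<2\pi\}$. The separation of $v_k$ tends to zero smoothly on compact sets, by the Harnack inequality. So $v_k$ converges smoothly to a single-valued biharmonic function $v$ on $\R^2\setminus\{0\}$, which is not affine and satisfies $|D^2v(y)|\le C/|y|$. Expansion in Fourier series shows that $v$ is the sum of an affine function and $(a\cdot y)\log|y|$, with $a\neq0$. On the other hand, $\tau(s_k)/\kappa(s_k)\to0$ gives
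$$0=\int_{|y|=1}\big(\Delta v\,\partial_\nu(a\cdot y)-(a\cdot y)\,\partial_\nu\Delta v\big)=4\pi|a|^2 .$$
This proves the claim.

Choose $c$ with $e^{cL}\le\frac32$, so that $\sup_Im\le\frac32m(s)$. By \eqref{three1},
$$\sup(\omega/m)\le\max\{C\epsilon,\tfrac34\sup(\omega/m)\},$$
and so $\omega\le C\epsilon m$. Summing \eqref{flux} from $s$ to $T/2$ gives the bound for $\tau$. The bound for $\kappa$ follows in the same way from \eqref{three2}, with the weight $\epsilon m+|\tau(T/2)|$.
\end{proof}

\section{Limits of a rescaled Willmore end}

In this section we describe the limits of pieces of $E$ that go to infinity. Let $E_k=\lambda_k(E-a_k)$ with $\lambda_k>0$ and $a_k\in\R^3$. The quantities $d,\delta,r$ are rescaled accordingly. Let $\Omega$ be $\R^3$ or $\R^3\setminus\{0\}$, and let $\Omega_k$ be open sets which eventually contain each compact subset of $\Omega$. A sequence $\Sigma_k$ is \emph{admissible} in $\Omega$ if
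\begin{itemize}
\item $\Sigma_k$ is a union of components of $E_k\cap\Omega_k$, each of them relatively compact in $E$;
\item $\Sigma_k$ eventually leaves every compact subset of $E$.
\end{itemize}
In particular, $\int_{\Sigma_k}H^2\to0$.

Put $\ell(p,q)=|p-q|+r(q)$. On the helicoid $(\sigma\cos t,\sigma\sin t,t)$ we have $r\ge c(1+|\sigma|)$ and $d(p,q)\le2|\sigma(q)|+2|p-q|$. So we can fix $C_0\ge3$ such that $d\le\frac12C_0\ell$ on every helicoid. An admissible sequence is \emph{tame} if for each compact $Z\subset\Omega$ there is $\ell_0>0$ such that, for large $k$,
\begin{equation}\label{CA}
d(p,q)\le C_0\,\ell(p,q)
\end{equation}
for all $p,q\in\Sigma_k\cap Z$ with $\ell(p,q)\le\ell_0$. For these pairs we also have
\begin{equation}\label{onesided}
r(p)\le(C_0+1)\big(|p-q|+r(q)\big).
\end{equation}
If $\Sigma_k$ is tame, $x_k\to x\in\Omega$ and $R_k\to0$, then $(\Sigma_k-x_k)/R_k$ is tame in $\R^3$. We first study tame sequences, and then show that all admissible sequences are tame.

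We need the following known results on minimal surfaces.

\begin{thm}[{\cite[Theorem 4.1]{MPR3}}]\label{MPR}
Let $\cL$ be a minimal lamination of the complement of a finite set in $\R^3$. Then its limit leaves are flat. Either the closure of $\cL$ is one smooth, connected, properly embedded minimal surface, or every non-flat leaf has infinite genus.
\end{thm}

\begin{thm}\label{known}
\begin{itemize}
\item[(1)] The two-sided cover of a limit leaf of a minimal lamination is stable \cite{MPR1}.
\item[(2)] A two-sided stable minimal surface immersed in $\R^3$ is flat if every divergent path of finite length in it tends to $0$ \cite[Stability Lemma]{MPR2}.
\item[(3)] A minimal annulus properly embedded in a ball punctured at $0$, with $|x||A|$ bounded, extends smoothly across $0$ \cite[Theorem 1.1]{MPR2}.
\item[(4)] A complete, embedded, simply connected minimal surface in $\R^3$ is a plane or a helicoid \cite{MR,CM2}.
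\end{itemize}
\end{thm}

\subsection{The limit lamination}

Let $\Sigma_k$ be tame. We may assume that the sets $\{(p,\min\{r(p),1\}):p\in\Sigma_k\}$ converge locally in the Hausdorff sense in $\Omega\times[0,1]$. Let $\cS\subset\Omega$ be the closed set of limits of points $q_k\in\Sigma_k$ with $r(q_k)\to0$. By \eqref{onesided}, $r(p_k)\to0$ for \emph{every} sequence $p_k\in\Sigma_k$ tending to a point of $\cS$.

Near any other point, $\Sigma_k$ is a union of disjoint graphs with uniform smooth bounds, which we call sheets. Their limits are minimal by \eqref{interior} and do not cross. So they form a minimal lamination $\cL$ of $\Omega\setminus\cS$.

For large $k$, a compact path in a leaf lifts to $\Sigma_k$ as a normal graph, starting from any sequence of sheets converging to its initial point. Lifting around a two-sided loop preserves the order of the sheets. Hence, if a lift is not closed, its successive turns are all distinct.

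\begin{lem}\label{loops}
For large $k$ the following hold.
\begin{itemize}
\item[(1)] The lifts of a given two-sided loop in a leaf that is not a limit leaf are closed. In particular, such a leaf has no handle.
\item[(2)] A simple closed curve $\gamma_k\subset\Sigma_k$ cuts off from $E_k$ a compact domain of area at most $C|\gamma_k|^2$, with $C$ universal.
\end{itemize}
\end{lem}

\begin{proof}
(1) Take a short closed normal segment $I$ which meets $\cL$ only at the base point. The set $I\cap\Sigma_k$ converges to that point, so lifting defines an increasing map of $I\cap\Sigma_k$ into itself. Each orbit lies in one relatively compact component, and is therefore finite. Thus the map is the identity. A handle would now give two closed curves in the annulus $E$ that cross exactly once, which is impossible.

(2) Work in the original scale. The Michael--Simon inequality \cite{MiS} gives
$$|D|^{1/2}\le C\Big(|\partial D|+\int_D|H|\Big)$$
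for compact domains $D$. Applied to intrinsic balls on which $\|H\|_{L^2}$ is small, it bounds the area of distant unit balls from below. So $E$ has infinite area.

If the domain $D_k$ cut off by $\gamma_k$ is a disc, it leaves every compact set, and $\int_{D_k}|H|=o(|D_k|^{1/2})$. Otherwise the $D_k$ exhaust $E$, and $|\partial E|+\int_{D_k}|H|=o(|D_k|^{1/2})$ because $H\in L^2$. In both cases these terms can be absorbed.
\end{proof}

\begin{lem}\label{helicoid}
If $\Omega=\R^3$, $\cS=\emptyset$ and $\cL$ has a non-flat leaf $M$, then $\cL=M$ is a helicoid, and the convergence is smooth with multiplicity one.
\end{lem}

\begin{proof}
By Theorem \ref{MPR} and Lemma \ref{loops}(1), $\cL=M$ is properly embedded and has genus zero, and its compact subdomains lift to embeddings in $\Sigma_k$. By Lemma \ref{loops}(2), one side of any simple closed curve in $M$ has finite area, and is therefore compact. So $M$ is simply connected, hence a helicoid. Lemma \ref{double} gives multiplicity one.
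\end{proof}

\subsection{The plane through a singular point}

\begin{lem}\label{plane}
Let $x\in\cS$, and let $D$ be a smooth closed embedded disc, with $x$ in its interior, such that $D\setminus\{x\}$ lies in a leaf $M$. Suppose that $\partial D$ has lifts which are not closed. Then $M=(P\cap\Omega)\setminus\{x\}$ for a plane $P$.
\end{lem}

\begin{proof}
Let $M'=M\cup D$ be the surface obtained by filling the puncture. We claim that no divergent path of finite length in $M'$ tends to a point $x'\in\cS$.

Suppose that one does. Then for any small $\theta>0$ there is a compact simple path $\gamma\subset M$ which starts within $\theta$ of $x$, crosses $\partial D$ exactly once, and ends within $\theta$ of $x'$. We fix $\theta$ so small that \eqref{CA} applies at this scale and $4C_0\theta<\mathrm{dist}(\partial D,\cS)$. We also fix a thin collar of $\partial D$ in $M$ which meets $\gamma$ in one arc.

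Given $N$, lift this collar through the turns $-N,\dots,N$. These turns are distinct. Lift $\gamma$ through turn $0$ and through turn $N$. By \eqref{CA}, corresponding endpoints of the two lifts can be joined by paths of length at most $3C_0\theta$, which miss the lifted collar. After erasing loops we obtain a simple closed curve whose length is bounded independently of $N$. It crosses the lifted collar at turn $0$, and can meet it elsewhere only at turn $N$. Each side of this curve thus contains $N-1$ full turns of the collar. For large $N$ this contradicts Lemma \ref{loops}(2), and the claim follows.

So a divergent path of finite length in $M'$ can only tend to a point outside $\Omega$. By Lemma \ref{loops}(1), $M$ is a limit leaf. Points have zero capacity, so the two-sided cover of $M'$ is stable by Theorem \ref{known}(1). It is flat by Theorem \ref{known}(2), and the lemma follows.
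\end{proof}

\begin{lem}\label{extension}
For every $x\in\cS$ there is a plane $P_x\ni x$ such that $(P_x\cap\Omega)\setminus\{x\}$ is a leaf, and small circles about $x$ in it have lifts which are not closed.

Moreover, there are $q_k\in\Sigma_k$ and $\rho_k\to0$ such that $q_k\to x$ and $(\Sigma_k-q_k)/\rho_k$ converges to a helicoid. For any such sequences, the axis of the helicoid is perpendicular to $P_x$.
\end{lem}

\begin{proof}
\emph{Step 1: a small helicoid.} Take $q_k\to x$ with $r(q_k)\to0$, and $\Lambda_k\to+\infty$ with $\Lambda_kr(q_k)\to0$. As long as $\cB_{\Lambda_kr(q_k)}(q_k)$ contains a point with $r<r(q_k)/2$, replace $q_k$ by that point. By completeness this \emph{point selection} stops, and still $q_k\to x$. By \eqref{CA}, the sequence $(\Sigma_k-q_k)/r(q_k)$ has no singular point. By the definition of $r$, its limit has a non-flat leaf, so it is a helicoid by Lemma \ref{helicoid}. Now fix any $q_k,\rho_k$ as in the statement.

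\emph{Step 2: extending a ray.} Going far out along a ruling, we find points $p_k$ which are $o(1)$-flat about $q_k$, with nonzero separation and $\rho_k\ll|p_k-q_k|\to0$, such that $n(p_k)$ tends to the direction of the axis. Fix $b>0$ so small that the closed ball of radius $2e^{2/\epsilon_0}b$ about $x$ lies in $\Omega$. Follow the ray $p_k(s)$ about $q_k$ from $p_k$ as long as it is $\epsilon_0$-flat and $|p_k(s)-q_k|\le b$. By Lemma \ref{contraction}, $\omega\to0$ uniformly along these rays.

Take any parameters $s_k$ in this range, and put $R_k=|p_k(s_k)-q_k|$. We claim that $p_k(s_k)$ is $\epsilon_0/2$-flat for large $k$, and is $o(1)$-flat if $R_k\to0$. This is clear if $s_k$ is bounded, so let $s_k\to+\infty$. Consider the tame sequence $(\Sigma_k-q_k)/R_k$ if $R_k\to0$, and $\Sigma_k$ itself otherwise. The center is a singular point, since $\rho_k/R_k\to0$. The charts along the ray converge to minimal graphs with zero separation, which avoid the singular set by \eqref{onesided}. They form an annulus in a leaf, which meets each small sphere about the center in one closed curve. By Theorem \ref{known}(3), this annulus is a punctured smooth disc. The lifts of its boundary are not closed, because $\omega\ne0$. By Lemma \ref{plane} the leaf is a punctured plane, which proves the claim.

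It follows that the ray reaches the distance $b$ for large $k$. The case $R_k=b$ gives $P_x$.

\emph{Step 3: the normal does not turn.} Choose $b_k\to0$ slowly, and define $T=T_k$ by $|p_k(T)-q_k|=b_k$. Then $T\to+\infty$, and $n(p_k(T))$ tends to a normal of $P_x$. By Step 2 the ray is $\epsilon_k$-flat on $[0,T]$, with $\epsilon_k\to0$. Lemma \ref{decay} gives
$$|n(p_k(T))-n(p_k(0))|\le C\epsilon_k+CT|\tau(T/2)| .$$
It remains to show that $T|\tau(T/2)|\to0$.

Consider the chart at an integer $s\in[T/3,2T/3]$, where $\omega(s)\le Ce^{-cT/3}$. By \eqref{onesided}, $r$ is bounded below at all points of $\Sigma_k$ close to a fixed compact part of this chart. So a sheet that is close to the chart over $Q$ extends as a graph over a fixed larger rectangle, and the Harnack inequality applies to it. We can therefore continue $u$ turn by turn as long as
$$\beta_i=\sup_Q|u(\sigma,t+2\pi i)-u(\sigma,t)|$$
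is small, and we have $\beta_{i+1}\le C\beta_i+\omega(s)$. Consequently there is $c'>0$ such that, for $0\le i\le c'T$, the piece $Q_{s,i}$ of $\Sigma_k$ over $Q+(0,2\pi i)$ exists and is within $Ce^{-cT/6}$ of $Q_{s,0}$ in $C^2$. By \eqref{flux} and Lemma \ref{decay},
$$|\tau(T/2)|\le C\|H\|_{L^2(Q_{s,i})}+Ce^{-cT/6}.$$
The number of these pieces is comparable to $T^2$. They have bounded overlap, since the turns are distinct and $s$ determines the distance from $q_k$ up to a fixed factor. Squaring and summing, we get
$$T|\tau(T/2)|\le C\|H\|_{L^2(\Sigma_k)}+CTe^{-cT/6}\to0 .\qedhere$$
\end{proof}

\subsection{The singular set and the chord-arc bound}

On a helicoid, $r|A|$ equals $1$ on the axis, is smaller elsewhere, and tends to $0$ far from the axis. For $c_0<1$, let $\Gamma$ be the set of points of a surface at which $r|A|>c_0$, the Hessian of $|A|^2$ has a simple lowest eigenvalue, and the derivative of $|A|^2$ along the corresponding eigenvector vanishes. Put $\rho=1/|A|$ on $\Gamma$, so that $c_0\rho<r\le\rho$ there.

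On the standard helicoid $|A|^2=2(1+\sigma^2)^{-2}$. Hence we can fix $c_0$ so close to $1$ that the last equation cuts out exactly the axis in $\{r|A|\ge c_0\}$, and does so transversally. Where a surface is smoothly close to a helicoid, $\Gamma$ is then a smooth curve close to the axis.

\begin{lem}\label{garage}
Let $\Sigma_k$ be tame with $\cS\ne\emptyset$. After a rotation:
\begin{itemize}
\item[(1)] every leaf lies in a horizontal plane, and each horizontal plane contains at most one point of $\cS$;
\item[(2)] if $q_k\in\Gamma\cap\Sigma_k$ converges in $\Omega$ and $\rho(q_k)$ is bounded, then $\rho(q_k)\to0$, and $(\Sigma_k-q_k)/\rho(q_k)$ subconverges with multiplicity one to a helicoid about the $x_3$-axis;
\item[(3)] for $x\in\cS$, the maximal vertical interval through $x$ in $\Omega$ is contained in $\cS$, and is a $C^1_{loc}$ limit of arcs of $\Gamma$ on which $\rho\to0$.
\end{itemize}
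\end{lem}

\begin{proof}
(1) The planes $P_x$ do not cross, so we may assume that they are horizontal. A horizontal plane through $x\in\cS$ is $P_x$, and $P_x\cap\cS=\{x\}$. Let $U$ be a component of the complement of $\overline{\bigcup_x P_x}$. The leaves in $\overline U$ form a minimal lamination of the complement of at most three points, and this lamination has a flat leaf in $\partial U$. By Theorem \ref{MPR}, a non-flat leaf in $U$ would have infinite genus and would not be a limit leaf. Lemma \ref{loops}(1) excludes this. A flat leaf in $U$ is a plane, possibly punctured at $0$, so it is horizontal.

(2) A positive limit of $\rho(q_k)$ would give a non-flat leaf, so $\rho(q_k)\to0$. The magnified sequence is tame in $\R^3$ and has a non-flat leaf through $0$. By (1) it has no singular point. Now apply Lemmas \ref{helicoid} and \ref{extension}.

(3) Lemma \ref{extension} gives points $q_k\in\Gamma$ with $q_k\to x$ and $\rho(q_k)\to0$. Follow $\Gamma$ from $q_k$ in both directions inside a compact subset of $\Omega$. By (2), $\rho$ never takes the value $1$ there for large $k$, so $\rho<1$ along the arc. By (2) again, $\rho\to0$ and the tangent becomes vertical, both uniformly, and the arc extends by a length at least $\rho$ beyond each of its points. Since $E$ is complete, the arc continues until it leaves the compact set.
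\end{proof}

In particular, if $\Omega=\R^3$ and $\cS\neq\emptyset$, then $\cS$ is one line and the leaves are the punctured planes perpendicular to it.

\begin{lem}\label{tame}
Every admissible sequence is tame.
\end{lem}

\begin{proof}
Otherwise there are pairs $p_k,q_k$ in a compact subset of $\Omega$ which violate \eqref{CA}, with $\ell_k=\ell(p_k,q_k)\to0$. Keep only the components containing these two points. For each $k$, $r$ is then bounded below on $\Sigma_k$. Choose $\Lambda_k\to+\infty$ with $\Lambda_k\ell_k\to0$. As long as $B_{\Lambda_k\ell_k}(q_k)$ contains a violating pair with $\ell\le\ell_k/2$, replace $(p_k,q_k)$ by that pair. This process stops. Rescale so that $q_k=0$ and $\ell_k=1$. The new sequence is tame in $\R^3$, with $\ell_0=\frac12$, and $d(p_k,q_k)>C_0$. Let $p=\lim p_k$.

If $\cS=\emptyset$, there is a non-flat leaf, since $r(q_k)\le1$. Lemma \ref{helicoid} and the choice of $C_0$ give $\limsup d(p_k,q_k)\le C_0/2$, a contradiction.

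Otherwise $\cS$ is a vertical line. Since the leaves are flat, $a=\mathrm{dist}(0,\cS)$ is at most $\liminf r(q_k)$. Lift the horizontal segments from $0$ and from $p$ towards $\cS$, and use \eqref{CA} close to $\cS$. This joins $q_k$ and $p_k$ to the arc of Lemma \ref{garage}(3) by paths of lengths at most $a+o(1)$ and $a+|p|+o(1)$. The part of the arc between them has length at most $|p|+o(1)$. Hence $\limsup d(p_k,q_k)\le2a+2|p|\le2$, again a contradiction.
\end{proof}

\section{Complete Willmore embeddings with $\int H^2<+\infty$}

In this section we prove Lemmas \ref{structure} and \ref{subharmonic}, and then the three theorems. We start with a substitute for properness, following the scheme of \cite{CM2}.

\begin{lem}\label{components}
For every $R$, each component of $E\cap B_R(0)$ is relatively compact.
\end{lem}

\begin{proof}
Let $a(p)$ be the supremum of the radii $a$ for which the component of $E\cap B_a(p)$ through $p$ is a relatively compact subset of $\{\delta>\delta(p)/2\}$. Note that $a\ge cr$. If the lemma fails, there is a divergent sequence $p_k$ with $a(p_k)\le2R$. After point selection and rescaling, $p_k$ is still divergent and
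$$a(p_k)=1,\qquad a\ge\tfrac12\ \text{ on }\cB_{\Lambda_k}(p_k),\qquad \Lambda_k\to+\infty,\qquad \Lambda_k/\delta(p_k)\to0 .$$

There is $c_1>0$ such that, for large $k$,
\begin{equation}\label{apart}
\ell(q',q)\ge c_1\quad\text{whenever }q,q'\in\cB_{\Lambda_k}(p_k)\text{ and }d(q,q')\ge1 .
\end{equation}
Indeed, suppose that $\ell_k=\ell(q_k',q_k)\to0$ for such pairs. The components of $E_k\cap B_{1/4}(q_k)$ through $q_k$ and $q_k'$, magnified about $q_k$ by $\ell_k^{-1/2}$, form an admissible sequence which is not tame. This contradicts Lemma \ref{tame}.

Since $a(p_k)=1$, the component $U_k$ of $E_k\cap B_2(p_k)$ through $p_k$ contains points at every intrinsic distance less than $\Lambda_k$ from $p_k$. So there are $q_k,q_k'\in U_k\cap\cB_{\Lambda_k/2}(p_k)$ with $|q_k-q_k'|\to0$ and $d(q_k,q_k')\to+\infty$. By \eqref{apart}, $r\ge c_1/2$ at both points. The two disjoint sheets through them converge to the same minimal disc, and we can repeat the argument at each point of that disc.

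Thus $(E_k,q_k)$ converges to a complete minimal surface of bounded curvature, whose universal cover satisfies the hypotheses of Lemma \ref{double}. So the limit is a plane. But then $U_k\subset\cB_5(q_k)$ for large $k$, which contradicts $q_k'\in U_k$.
\end{proof}

\subsection{The proof of Lemma \ref{structure}}

Let $R_k\to+\infty$ and $E_k=E/R_k$. By Lemmas \ref{components} and \ref{tame}, the sequence $E_k\cap\{R_k^{-1/2}<|x|<R_k\}$ is tame in $\R^3\setminus\{0\}$. We call its limit a \emph{blow-down}. Write $\zeta=x_1+ix_2$.

\medskip
\emph{Step 1: up to a rotation, every blow-down consists of all horizontal planes, and $\cS\cup\{0\}$ is the $x_3$-axis.}

There is no sequence of essential simple closed curves that leaves every compact subset of $E$ and has bounded total absolute curvature. Otherwise the Gauss--Bonnet formula and $|A|^2=H^2-2K$ would give $\int_E|A|^2<+\infty$.

For a ball or solid cylinder $Z$ centered at $0$, let $U_k$ be the component of $E_k\cap Z$ containing $\partial E$. It is relatively compact. So, if it meets $\partial Z$ transversally, one of its boundary curves on $\partial Z$ is essential.

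Suppose that there is a non-flat leaf. Then $\cS=\emptyset$ by Lemma \ref{garage}. By Theorem \ref{MPR} and Lemma \ref{loops}(1), $\overline\cL$ is one properly embedded surface. Take a ball $Z$ with boundary transversal to it. The boundary curves of $U_k$ on $\partial Z$ converge smoothly, each with multiplicity one, to curves of $\cL\cap\partial Z$. This was excluded above. So we may assume that all leaves are horizontal.

Suppose that the positive $x_3$-axis is not contained in $\cS$. By Lemma \ref{garage}, there is a small cylinder $Z=\{|\zeta|<\theta,\ |x_3|<\theta\}$ such that $\cS\cap\overline Z$ is either empty or the negative part of its axis. On the side of $Z$, the surface $E_k$ consists of disjoint, almost horizontal curves. Those meeting the height $\theta/2$ bound graphs, and so are closed.

Consider a curve on the side of $Z$ meeting $\{|x_3|\le\theta/3\}$. If it is not closed, its turns are ordered, and we follow it in the ascending direction. It cannot reach the height $\theta/2$. So it has infinitely many turns in a bounded set, which contradicts Lemma \ref{components}. Hence all these curves are closed, and $\cS\cap\overline Z=\emptyset$ by Lemma \ref{extension}.

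Now every sheet at height $\pm\theta/4$ in $Z$ is a graph over the whole disc $\{|\zeta|<\theta\}$. Thus $|x_3|<\theta/4$ on $U_k$, and its boundary curves on $\partial Z$ converge smoothly to circles. This was also excluded. So $\cS$ contains the positive axis, and by symmetry the negative one. Lemmas \ref{extension} and \ref{garage}(1) complete Step 1.

\medskip
\emph{Step 2: an infinite ray.}

By Step 1 there are points $p_k$ which are $o(1)$-flat about $0$, with $|p_k|\to+\infty$. For large $k$, the ray from $p_k$ is $\epsilon_0$-flat for all $s\ge0$. Otherwise, let $T_k$ be the time at which this first fails. Then $T_k\to+\infty$. In the blow-down by $|p_k(T_k)|$, the limit of the ray lies in a leaf and tends to $0$ as its parameter tends to $-\infty$. This leaf is the punctured plane through $0$. So $p_k(T_k)$ is $o(1)$-flat, a contradiction.

Fix such a ray $p(s)$. By \eqref{flux}, $\tau(s)\to0$. Letting $T\to+\infty$ in Lemma \ref{decay}, we get
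\begin{equation}\label{exp}
\kappa(s)\le Ce^{-cs}.
\end{equation}
Hence $n(p(s))$ converges, and we rotate so that the limit is vertical. Then all blow-downs are horizontal, and $x_3(p(s))=o(|p(s)|)$.

\medskip
\emph{Step 3: two axes.}

Let $q_k\in\Gamma$ with $|q_k|\to+\infty$ and $\rho(q_k)\le|q_k|$. By Lemma \ref{garage}(2), $\rho(q_k)/|q_k|\to0$, the direction of $q_k$ becomes vertical, and $(E-q_k)/\rho(q_k)$ subconverges to a vertical helicoid with multiplicity one. By Lemma \ref{garage}(3), such points exist both far up and far down. Following $\Gamma$ outward from them, we obtain two infinite curves
$$x_3\mapsto(\zeta_0(x_3),x_3),\qquad |x_3|\ge h .$$
We regard $\rho$ as a function of $x_3$ along them. Then $\zeta_0'\to0$ and $\rho'\to0$ as $|x_3|\to+\infty$.

Fix a small $\theta>0$. After increasing $h$, extend $\zeta_0$ and $\rho>0$ smoothly to $\R$, with $|\zeta_0'|\le\theta$. Put $\xi=\zeta-\zeta_0(x_3)$. We claim that there are $\Lambda$ and $R_0$ such that, at points of $E\setminus B_{R_0}(0)$ with $|\xi|\ge\Lambda\rho(x_3)$,
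\begin{equation}\label{outside}
|\nabla x_3|\le\theta,\qquad r\ge|\xi|/2 .
\end{equation}
To see this, take $p_k$ with $|p_k|\to+\infty$ and $|\xi|/\rho\to+\infty$ at $p_k$. If $|\xi(p_k)|/|p_k|$ stays away from $0$, then \eqref{outside} holds for large $k$ by Steps 1 and 2. Otherwise let $q_k$ be the point of our curves at the height of $p_k$. The surfaces $(E-q_k)/|\xi(p_k)|$ give a tame sequence in $\R^3$ which is singular at $0$. Its leaves are horizontal by Lemma \ref{extension}, and $p_k$ tends to a point at distance $1$ from its singular line. Again \eqref{outside} holds for large $k$.

\medskip
\emph{Step 4: the metric $\hat g$.}

We may assume $\partial E\subset B_{R_0}(0)$. Choose a smooth function $\beta(x_3)\ge\Lambda\rho(x_3)$, with equality for large $|x_3|$, such that $|\beta'|\le1$ and the tube $N=\{|\xi|\le\beta(x_3)\}$ contains $B_{R_0}(0)$. Set
$$\chi=\max\{|\xi|,\beta(x_3)\},\qquad \hat g=\chi^{-2}g .$$

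For large $h_1$, the set $E\cap N\cap\{|x_3|\ge h_1\}$ is close to a vertical helicoid at the scale $\rho$ near each of its points. So it consists of two half-strips, foliated by the level arcs of $x_3$. Normalized arclength on these arcs and $\int dx_3/\rho$ map each half-strip onto $[-1,1]\times[0,+\infty)$, and this map is bi-Lipschitz for $\hat g$.

Outside $N$, \eqref{outside} shows that $\log\xi=\sigma+it$ is a local coordinate which is uniformly bi-Lipschitz for $\hat g$. Along the lines $t=\mathrm{const}$, the function $|\xi|-\beta$ increases at a rate at least $\frac12$ per unit of $g$-length. So each of these lines starts on $E\cap\partial N$ and runs to infinity. Along $E\cap\partial N$ the angle $t$ is a parameter, and $|d\sigma/dt|\le1$. A closed component of $E\cap\partial N$ would bound a second end of $E$, so there is none. Therefore $\log\xi$ maps each component of $E\setminus N$ bijectively onto the region above a Lipschitz graph over the $t$-axis. Such a region is bi-Lipschitz to a half-plane.

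By Lemma \ref{components}, both ends of each curve of $E\cap\partial N$ are unbounded in $\R^3$. So they are among the four edges of the half-strips, and there are exactly two half-planes. The remaining set $E\cap N\cap\{|x_3|\le h_1\}$ is compact. Indeed, its components are compact by Lemma \ref{components}, and each of them meets the boundary of $N\cap\{|x_3|\le h_1\}$, on which $E$ consists of finitely many arcs.

Thus, outside a compact set, $E$ is made of two half-strips and two half-planes. They are glued in one cycle, because $E$ has one end. The gluing maps are bi-Lipschitz, and become isometries after a bi-Lipschitz change of $t$ on each half-plane. This proves (1).

Outside a compact set we have $\chi\le Cr$, so (2) follows from \eqref{interior}. Along the ray of Step 2 we have $\chi(p(s))/|p(s)|\to1$, so (3) follows from \eqref{exp} and \eqref{interior}. \qed

\subsection{The proof of Lemma \ref{subharmonic}}

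Put $\varphi=A(\partial_z,\partial_z)$, so that $|A^\circ|^2=8e^{-4u}|\varphi|^2$. The structure equations and \eqref{Willmore} read
\begin{gather*}
(e^{-2u}f_{\bar z})_{\bar z}=e^{-2u}\bar\varphi\, n,\qquad n_{\bar z}=-\tfrac12Hf_{\bar z}-2e^{-2u}\bar\varphi f_z,\\
\varphi_{\bar z}=\tfrac14e^{2u}H_z,\qquad H_{z\bar z}=-2e^{-2u}|\varphi|^2H .
\end{gather*}
For $Y=-2e^{-2u}\varphi Hf_{\bar z}-H_zn$ they give
$$Y_{\bar z}=2e^{-2u}(\bar\varphi H_zf_z-\varphi H_{\bar z}f_{\bar z}),$$
which is purely imaginary. So $V=(iY,H_z)\in\C^4$ satisfies $V\cdot V=0$, and $V_{\bar z}$ is real. Locally, then, $V=G_z$ for a weakly conformal map $G$ into $\R^4$. Moreover,
$$|V|^2=2|H_z|^2+2e^{-2u}|\varphi|^2H^2=\tfrac12e^{2u}\Psi^2,\qquad |V_{\bar z}|^2=2e^{-2u}|\varphi|^2|V|^2 .$$
Where $V\ne0$, the map $G$ has metric $2|V|^2|dz|^2$ and mean curvature vector $\vec H_G=2V_{\bar z}/|V|^2$. The Gauss equation implies $K_G\le\frac14|\vec H_G|^2$, that is,
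$$-\Delta\log|V|\le2|V_{\bar z}|^2/|V|^2=4e^{-2u}|\varphi|^2 .$$
The Gauss equation for $f$ is $-\Delta u=\frac14H^2e^{2u}-4e^{-2u}|\varphi|^2$. Adding the two relations proves the lemma. \qed

\subsection{The proof of Theorem \ref{main2}}

Assume $\int_E|A|^2=+\infty$, and let $\Phi$ be the map in Lemma \ref{structure}(1). It is quasiconformal. Hence a neighborhood of infinity in $E$ is conformal to $\{|z|\ge1\}$, and $\Phi$ and $\Phi^{-1}$ are H\"older continuous near $\infty$ in the spherical metric. So there are $\alpha,\mu>0$ with two properties:
\begin{itemize}
\item the $\hat g$-diameter of the disc $D_z$ with center $z$ and radius $|z|^{-\mu}$ tends to $0$ as $z\to\infty$;
\item $s\ge c|z(p(s))|^\alpha$ for large $s$.
\end{itemize}

Define
$$\psi(z)=\frac1{8\pi}\int_{|y|\ge1}\log\Big|1-\frac zy\Big|\,H^2(y)\,d\mu_g(y).$$
Then $\Delta\psi=\frac14H^2e^{2u}$ on $\{|z|>1\}$. Since $W(f)<+\infty$, we have $\psi\le C\log(1+|z|)$. By Lemma \ref{subharmonic},
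$$v=\log(e^{2u}\Psi)+\psi$$
is subharmonic or identically $-\infty$. The mean value inequality and Jensen's inequality give, for large $|z|$,
$$v(z)\le\log\int_{D_z}\chi^2\Psi\,d\mu_{\hat g}+C\log|z| .$$
By Lemma \ref{structure}(2) and (3), it follows that $v\le C\log|z|$ near infinity, and $v\le-c|z|^\alpha$ at $p(s)$ for large $s$.

For large $R$ the curve $p$ crosses the annulus $\{R/2<|z|<2R\}$. The harmonic measure of a crossing arc in this annulus, seen from any point of $\{|z|=R\}$, has a universal positive lower bound. Therefore
$$\max_{|z|=R}v\le C\log R-cR^\alpha .$$
Unless $v\equiv-\infty$, the left side is a finite convex function of $\log R$, and so is bounded below by an affine function of $\log R$. This is impossible. Hence $\Psi=0$, and $H$ is constant near infinity. The constant is $0$, because the area is infinite. By unique continuation for \eqref{Willmore}, $H\equiv0$. \qed

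\subsection{The proof of Theorems \ref{main1} and \ref{main3}}

Apply Theorem \ref{main2} to each end of $\Sigma$. By unique continuation, either $\int_\Sigma|A|^2<+\infty$ or $f$ is minimal. For $\Sigma=\R^2$, Theorem \ref{main1} follows from \cite[Theorem 1.1]{Li} in the first case and from Theorem \ref{known}(4) in the second.

In general, $f$ is proper by \cite{MS} in the first case and by \cite{CM2} in the second. A properly embedded minimal surface of finite topology and infinite total curvature has one end \cite{Co}, and is asymptotic to a helicoid \cite{BB}.

Finally, let $\Sigma$ be an annulus. Then the total curvature is finite, and both ends have density one by \cite[Lemma 1.7 and Section 2.2]{Li}. An inversion gives a Willmore sphere with two singular points of density one. By \cite[Theorem 1.1]{LN}, a non-umbilic branched Willmore sphere whose singular points have total multiplicity at most three is a M\"obius image of a minimal surface. So some M\"obius transformation makes $f$ minimal. If it moved $\infty$, the two ends would become, by Theorem \ref{known}(3), two minimal discs meeting in exactly one interior point. This contradicts the maximum principle. So $f$ itself is minimal, and it is a catenoid by \cite{LR}. \qed

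\section{Appendix}

Here we prove the two facts about nonnegative solutions of fourth order equations that were used above. We write $D_R$ for the disc of radius $R$ in $\R^2$.

\begin{lem}\label{harnack}
Let $L$ be a real elliptic operator of order four with smooth coefficients on $\overline{D_1}$. If $w\ge0$ is smooth on $\overline{D_1}$ and $Lw=0$, then
$$\|w\|_{C^j(D_{1/2})}\le C\sup_{D_{1/4}}w,$$
where $C$ depends only on $j$, the ellipticity, and smooth bounds for the coefficients.
\end{lem}

\begin{proof}
We may assume that the principal symbol is positive. For $\eta=(1-|y|^2)^N$ we have
$$L^*\eta\ge(1-|y|^2)^{N-4}(cN^4|y|^4-CN^3).$$
Fix $N$ so large that the last factor is at least $1$ for $|y|\ge\frac14$. Then $\int_{D_1}wL^*\eta=0$ gives $\int_{D_{3/4}}w\le C\int_{D_{1/4}}w$. Interior estimates finish the proof.
\end{proof}

\begin{lem}\label{double}
Let $M$ be a complete, simply connected, immersed minimal surface with bounded curvature. Suppose that over an exhaustion of $M$ there are Willmore normal graphs with heights $u_k<u_k'$, both tending to $0$ smoothly on compact sets. Then $M$ is a plane.
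\end{lem}

\begin{proof}
The linearization of \eqref{Willmore} at $M$ is $J^2$, where $J=\Delta_M+|A|^2$. By Lemma \ref{harnack}, suitable multiples of $u_k'-u_k$ converge to a function $w\ge0$, $w\not\equiv0$, with $J^2w=0$. By the same lemma, $w$ and $Jw$ grow at most exponentially.

The function $U=w+tJw$ solves $\partial_tU=JU$, and is nonnegative at $t=0$. The parabolic maximum principle holds for solutions of exponential growth on a complete surface of bounded curvature. So $U\ge0$ for all $t>0$, which forces $Jw\ge0$. Therefore $Jw$, or $w$ itself if $Jw\equiv0$, is a nontrivial nonnegative Jacobi field. Thus $M$ is stable, and it is a plane by Theorem \ref{known}(2).
\end{proof}

\end{document}
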